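# Separating regular languages by piecewise testable languages of linear index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place, van Rooijen and Zeitoun showed that if two regular languages have a piecewise testable separator, then they have one whose index is doubly exponential in the size of the alphabet. We prove that index $2N-2$ suffices over every alphabet, where $N$ is the total number of states of two nondeterministic automata for the languages. This is optimal up to an additive constant, already over four letters. We also construct the separator, in exponential time, as a Boolean circuit of size $2^{O(N)}$ over existential first-order sentences. This size is optimal up to the constant in the exponent. As a consequence, the maximal height of towers of subsequences between separable languages is $2^{\Theta(N)}$, which determines the order of growth asked for by Holub, Masopust and Thomazo.

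## 1 Introduction

A set *separates* $L_1$ from $L_2$ when it contains $L_1$ and avoids $L_2$. A separator taken from a class of simple sets explains why $L_1$ and $L_2$ are disjoint. Once the existence of such an explanation can be decided, three quantitative questions remain:

1. how far into the class must one go to find a separator?
2. how large must its description be?
3. how long does it take to produce one?

**Separating regular languages.** We study these questions for regular inputs and piecewise testable separators. Membership in a piecewise testable language depends only on the scattered subwords of a word up to some length, called the *index*. These are the languages defined by $\mathcal B\Sigma_1(<)$ sentences.

Place, van Rooijen and Zeitoun [10] proved that separability of two NFAs by such a language is decidable in polynomial time. Their main theorem also bounds the index of a separator by
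$$p|A|\,2^{2^{|A|}|A|(p|A|+1)},$$
where $A$ is the alphabet and $p-1$ is the number of states of the larger automaton. They left open the problem of finding tight bounds on the size of separators.

**Contributions.** Let $N$ be the total number of states of the two automata. We show that the index can be taken to be $2N-2$, whatever the alphabet. We also give automata over four letters that need index at least $2N-23$.

The number of subwords of length $2N-2$ still depends on the alphabet, but few tests are really needed. We build a separator as a circuit of size $2^{O(N)}$ whose inputs test for subwords, each letter being specified by a subset of $A$. The circuit can be computed in exponential time, and $2^{\Omega(N)}$ tests are sometimes necessary.

The proof does not decompose words by Ramsey's theorem or by induction on the alphabet. It compares two accepting runs from left to right, while maintaining a short description of the current position. Each letter of this description is paid for by discarding a state that the run can no longer visit.

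**Related work.** Decidability goes back to Almeida and Zeitoun [1]. A polynomial time algorithm was found independently of [10] by Czerwiński, Martens and Masopust [2], and the problem is PTIME-complete [9]. The templates of [10] were used again for the covering problem [11]. Hofman and Martens [4] studied separation with a prescribed index. For a single piecewise testable language, Klíma and Polák [8] bounded the index by the depth of the minimal DFA. We know of no earlier bound on the index of a separator that is polynomial in the size of the two automata.

The closest quantitative results concern *towers*: sequences of words alternating between the two languages, each a subword of the next. Separability is equivalent to the absence of an infinite tower [2]. Holub, Masopust and Thomazo [5, 6] bounded the height of towers in the separable case by $(n^{|A|+1}-1)/(n-1)$, where $n$ is the largest number of states on a simple path. They also constructed towers of height $\Omega(2^N)$, and asked for the correct bound over growing alphabets [6, Open Problem 1]. We obtain $2^{O(N)}$.

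We borrow three ideas. Witnesses and maximal common loop alphabets come from [10]. Describing a position by successive jumps to the next occurrence of a letter is the method of turtle programs, or rankers [13, 14], applied to subwords in [3]. The conversion of a two-party protocol into a formula is due to Karchmer and Wigderson [7], and its version with shared subprotocols to Razborov [12].

## 2 Preliminaries

Fix a finite alphabet $A$. For $C\subseteq A$, write $\overline C=A\setminus C$. The number of occurrences of a letter $a$ in a word $w$ is $|w|_a$.

**Piecewise testable languages.** A *piece* of a word is a scattered subword, and its *size* is its length. Write $w\sim_\kappa w'$ if $w$ and $w'$ have the same pieces of size at most $\kappa$. The class $PT[\kappa]$ consists of the unions of $\sim_\kappa$-classes, and $PT=\bigcup_\kappa PT[\kappa]$. The least language of $PT[\kappa]$ containing $L$ is denoted by $[L]_{\sim\kappa}$. Two languages are *$\mathcal C$-separable* if some member of the class $\mathcal C$ separates the first from the second.

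**Probes.** A *probe* of size $\ell$ is a sequence $x=C_1\cdots C_\ell$ of subsets of $A$. A word *matches* $x$ if it belongs to $A^*C_1A^*\cdots C_\ell A^*$. This language is in $PT[\ell]$, is closed under inserting letters, and is defined by an existential first-order sentence. A probe *distinguishes* two words if exactly one of them matches it.

If $w$ matches $x$, let $w/x$ be the suffix that remains after removing the shortest prefix matching $x$. We use the following elementary facts.

- A word $w$ matches $xy$ if and only if $w$ matches $x$ and $w/x$ matches $y$.
- If $u$ matches $x$, then $(uv)/x=(u/x)v$.
- If $t$ is the shortest suffix of $wt$ matching $y$, then $wt$ matches $xy$ if and only if $w$ matches $x$.

A *circuit* has binary AND and OR gates. Its inputs are probes, negated probes and constants, and it defines a language in the obvious way. Its size counts both gates and inputs.

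**Automata.** For $k=1,2$, fix an NFA $\mathcal A_k=(Q_k,A,I_k,F_k,\delta_k)$ accepting $L_k$, with $Q_k\ne\varnothing$. Put $N=|Q_1|+|Q_2|$. As in [10], an arrow $\xrightarrow{\subseteq B}$ denotes a path labeled in $B^*$, and $\xrightarrow{=B}$ denotes such a path in which all letters of $B$ occur.

A *pair* is an element $q=(q_1,q_2)$ of $Q_1\times Q_2$. Let $B(q)$ be the largest set $B\subseteq A$ such that $q_k\xrightarrow{=B}q_k$ for both $k$. It exists, because the empty set qualifies and loops can be concatenated.

## 3 Separation by piecewise testable languages of linear index

Following [10], a *witness of non $PT$-separability* consists of words $u_0,\dots,u_p$ and nonempty sets $B_1,\dots,B_p\subseteq A$ such that each of the two automata has an accepting path of the form
$$\cdot\xrightarrow{u_0}\cdot\xrightarrow{\subseteq B_1}s_1\xrightarrow{=B_1}s_1\xrightarrow{\subseteq B_1}\cdot\xrightarrow{u_1}\cdots\xrightarrow{\subseteq B_p}s_p\xrightarrow{=B_p}s_p\xrightarrow{\subseteq B_p}\cdot\xrightarrow{u_p}\cdot$$
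Here is our main result. All constants, including those in $O(\cdot)$, are independent of $A$.

**Theorem 1.** *There is an absolute constant $\gamma$ with the following property. Let $\mathcal A_1,\mathcal A_2$ be NFAs with $N$ states in total, accepting $L_1,L_2$, and let $\kappa=2N-2$. The following conditions are equivalent:*

1. *$L_1$ and $L_2$ are $PT$-separable.*
2. *$L_1$ and $L_2$ are $PT[\kappa]$-separable.*
3. *$[L_1]_{\sim\kappa}$ separates $L_1$ from $L_2$.*
4. *$L_1$ is separated from $L_2$ by a circuit of size at most $2^{\gamma N}$ and depth at most $\gamma N^3$, whose probes have size at most $\kappa$.*
5. *$(\mathcal A_1,\mathcal A_2)$ has no witness of non $PT$-separability.*

The equivalence of (1) and (5) is from [10]. The value of $\kappa$ and Condition (4) are new. We draw two consequences before giving the proof. The first is proved in Appendix A.

**Corollary 2.** *For $PT$-separable inputs, the circuit of Condition (4) can be computed in exponential time. So can a separating $\mathcal B\Sigma_1(<)$ sentence of size $2^{O(N^3)}|A|$.*

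**Corollary 3.** *If $L_1$ and $L_2$ are $PT$-separable, every tower between them has at most $2^{\gamma N}+1$ words.*

*Proof.* The value of the circuit changes at each step of a tower, so the value of some probe changes too. A probe can only pass from unmatched to matched, and hence changes at most once. ∎

We now prove Theorem 1. The implications $(4)\Rightarrow(2)\Leftrightarrow(3)\Rightarrow(1)$ follow from the definitions. For $(1)\Rightarrow(5)$, take a witness and traverse each of its loops $n$ times. The two resulting words have the same pieces of size at most $n$, namely those of the words in $u_0B_1^*u_1\cdots B_p^*u_p$. As $n$ is arbitrary, no separator exists.

It remains to prove $(5)\Rightarrow(4)$. We describe a procedure that finds a short probe distinguishing a given word of $L_1$ from a given word of $L_2$, and then turn it into a circuit. This requires three notions.

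**Interrogations.** An *interrogation* is a deterministic procedure that accesses its two inputs $\xi_1,\xi_2$ only through yes/no questions, each concerning just one input. Its output is determined by the answers. Its *cost* is the largest number of questions asked. The next lemma is the argument of [7].

**Lemma 4.** *Let $X_1,X_2$ be nonempty sets, each element $\xi$ of which carries a word $w(\xi)$. Suppose that on every $(\xi_1,\xi_2)\in X_1\times X_2$, an interrogation of cost $d$ outputs a language containing $w(\xi_1)$ but not $w(\xi_2)$. Then $w(X_1)$ is separated from $w(X_2)$ by a formula of depth at most $d$, built from the output languages by binary unions and intersections.*

*Proof.* The inputs producing a given sequence of answers form a product $Y_1\times Y_2$. For each sequence that occurs, we separate $w(Y_1)$ from $w(Y_2)$, starting with the longest sequences. If the interrogation has ended, use its output. If the next question concerns $\xi_1$, it divides $Y_1$ into at most two nonempty parts, and we take the union of their separators. If it concerns $\xi_2$, we take the intersection. ∎

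**Links.** For pairs $q,r$, write $q\rightsquigarrow r$ if there is a letter $a\notin B(q)$ such that one of the following holds:

- (i) $a\in B(r)$, and $q_k\xrightarrow{\subseteq B(q)}\cdot\xrightarrow{\subseteq B(r)}r_k$ for both $k$;
- (ii) $q_k\xrightarrow{\subseteq B(q)}\cdot\xrightarrow{a}\cdot\xrightarrow{\subseteq B(r)}r_k$ for both $k$.

A pair is *reachable* if a possibly empty sequence of links leads to it from $I_1\times I_2$.

**Lemma 5.** *The relation $\rightsquigarrow$ has no cycle. Moreover, if there is no witness and $q$ is reachable, then for at least one $k$ no path from $q_k$ to $F_k$ is labeled in $B(q)^*$.*

*Proof.* Consider links $q^0\rightsquigarrow\cdots\rightsquigarrow q^m$ with letters $a_1,\dots,a_m$. In each automaton, concatenate their paths and insert a loop with alphabet exactly $B(q^i)$ at each $q^i_k$. Both resulting paths have alphabet $\{a_1,\dots,a_m\}\cup\bigcup_iB(q^i)$. If $m\ge1$ and $q^m=q^0$, they are loops, so $a_1\in B(q^0)$. This contradicts the definition of a link.

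Suppose now that $q^0\in I_1\times I_2$, and that both paths can be continued to final states over $B(q^m)$. Put $e_i=\varepsilon$ for a link of type (i), and $e_i=a_i$ for a link of type (ii). The sequence $B(q^0),e_1,B(q^1),\dots,e_m,B(q^m)$, with empty alphabets omitted, gives a witness. ∎

**Plays.** A *configuration* consists of a probe $x$ and, for each $k$, a nonempty list of disjoint nonempty subsets of $Q_k$, called *cells*. The first cell $H_k$ of list $k$ is its *head*. A state is *listed* if it lies in a cell, and a pair is listed if both its states are. Let $\Lambda(H_k)$ be the set of labels of transitions with both ends in $H_k$, and define
$$E_k=\Lambda(H_k)\cup\bigcup_{q\in H_1\times H_2}B(q),\qquad E=E_1\cap E_2 .$$
The configuration is *stable* if each $H_k$ is strongly connected by transitions inside $H_k$ labeled in $E$.

The initial configuration has the empty probe and the one-cell lists $(Q_1)$ and $(Q_2)$. There are four kinds of moves, where $i,j\in\{1,2\}$.

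- $\mathsf{drop}(i)$ deletes the head of list $i$. It is legal if this list has another cell.
- $\mathsf{jump}(j,i)$ replaces $x$ by $x\overline{E_j}$ and then performs $\mathsf{drop}(i)$, which must be legal.
- $\mathsf{split}$ is legal in unstable configurations. It replaces one head by two nonempty cells $H',H''$ that partition it, in this order, such that no transition labeled in $E$ goes from $H''$ to $H'$. Such a partition exists by instability, and we fix one for each configuration.
- $\mathsf{stop}$ is legal in stable configurations. It changes nothing, and no move may follow it.

A $\mathsf{split}$ or $\mathsf{stop}$ also records a *guard*: the value of $(x,E)$ just before the move. A *play* is a sequence of legal moves from the initial configuration. It is *complete* if it ends with $\mathsf{stop}$. The notations $x,H_k,E_k,E$ for a play refer to its last configuration.

A play has at most $N-2$ splits, since the present and deleted cells partition the $N$ states. It has at most $N-2$ drops and jumps, since two cells always remain. Hence **a play has at most $2N-3$ moves, and its probe has size at most $N-2$**. At most seven moves are available at any time, so there are fewer than $7^{2N}$ plays.

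A word $w$ *obeys* a play $\sigma$ if it matches the probe $x$ of $\sigma$, and $w/x'\in(E')^*$ for every guard $(x',E')$ of $\sigma$. In that case, $w$ obeys all prefixes of $\sigma$. Let $G(\sigma)$ be the intersection of the alphabets of the guards of $\sigma$, or $A$ if there is none. If $w$ obeys $\sigma$, then $w/x\in G(\sigma)^*$, because every guard's probe is a prefix of $x$.

**Lemma 6.** *Let $\sigma$ be a play.*

*(a) For every $q\in H_1\times H_2$ we have $B(q)\subseteq E$, with equality if the configuration is stable.*

*(b) Let $s\xrightarrow{v}s'$ be a path of $\mathcal A_k$ with $s$ listed and $v\in G(\sigma)^*$. Then $s'$ is listed. If moreover $v\notin E_k^*$, then $s'\notin H_k$.*

*Proof.* (a) The inclusion holds by definition. Assume stability, and fix $k$ and $a\in E$. As $a\in E_k$, either $a$ labels a transition inside $H_k$, or it occurs on a loop around a state of $H_k$ labeled over some $B(q')\subseteq E$. In both cases, stability gives a loop around $q_k$ that is labeled over $E$ and contains $a$. Concatenating these loops gives $q_k\xrightarrow{=E}q_k$ for both $k$. Hence $E\subseteq B(q)$.

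(b) Every transition that is labeled in $G(\sigma)$ and starts in a cell ends in the same cell or in a later one. Indeed, this holds initially, it survives the deletion of a head, and it survives a split because of the new guard. Thus $s'$ is listed. If $s'\in H_k$, the whole path lies in $H_k$, so $v\in\Lambda(H_k)^*\subseteq E_k^*$. ∎

Our interrogations extend plays by the following routine. Suppose that $w_1,w_2$ obey the current play and that the pair $p$ is listed. To *examine* $p$, first play drops until $p\in H_1\times H_2$, asking each time whether $p_k\in H_k$. Then ask, for all $j,k$, whether $w_k$ matches $x\overline{E_j}$. There are three outcomes.

- **(D)** One of these two probes distinguishes $w_1$ and $w_2$. We output it. Its size is at most $N-1$.
- **(J)** Outcome (D) does not hold, and both words match $x\overline{E_j}$ for some $j$.
- **(G)** All four answers are negative, so $w_k/x\in E^*$ for both $k$. We play $\mathsf{split}$ or $\mathsf{stop}$, whichever is legal. Both words obey the new play.

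An examination costs $O(1)$ questions, plus $O(1)$ for each drop. Its first use is to bring two paths to a pair whose loop alphabet covers all the remaining letters.

**Lemma 7.** *There is an interrogation of cost $O(N)$ which, given paths $\pi_k$ of $\mathcal A_k$ labeled $w_k$, outputs one of the following:*

- *a probe of size at most $N-1$ distinguishing $w_1$ and $w_2$;*
- *a probe $x$ of size at most $N-2$ matched by both words, and a pair $p$, such that for both $k$ the path $\pi_k$ is in state $p_k$ just before $w_k/x$, and $w_k/x\in B(p)^*$.*

*Proof.* We maintain a play $\sigma$ obeyed by both words, such that the pair $p$ of states just before $w_1/x$ and $w_2/x$ is listed. The empty play has this property. We examine $p$ repeatedly.

In outcome (J), let $p'$ be the pair of states just before the suffixes $w_k/(x\overline{E_j})$. The path from $p_k$ to $p'_k$ is labeled by a prefix of $w_k/x$, hence over $G(\sigma)$. For $k=j$, it ends with a letter outside $E_j$. By Lemma 6(b), $p'$ is listed and $p'_j\notin H_j$. So $\mathsf{jump}(j,j)$ is legal and leaves $p'$ listed. We play it and replace $p$ by $p'$.

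In outcome (G), a split preserves the invariant. After a stop, Lemma 6(a) gives $w_k/x\in E^*=B(p)^*$, and we learn $p$ with $O(\log N)$ further questions.

Every examination other than outcome (D) adds a move to the play, so the total cost is $O(N)$. ∎

Reversing both automata does not change the sets $B(p)$. Hence Lemma 7 has a mirror version, using shortest suffixes instead of shortest prefixes.

The next lemma, proved in Appendix A, updates the description of a position when both runs advance. The new description is again a play, so it stays short however many times we advance.

**Lemma 8.** *Let $\sigma$ be a complete play, let $q\in H_1\times H_2$, and let $r$ be a pair. Suppose that input $k$ consists of a word $u_k$ obeying $\sigma$ and a path $q_k\xrightarrow{v_k}r_k$, where*
$$v_k=z_ka_kz'_k,\qquad z_k\in B(q)^*,\quad a_k\in A\setminus B(q),\quad z'_k\in B(r)^* .$$
*There is an interrogation of cost $O(N)$ that outputs one of the following:*

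- *a probe of size at most $N-1$ distinguishing $u_1v_1$ and $u_2v_2$;*
- *a complete play obeyed by $u_1v_1$ and $u_2v_2$, whose heads contain $r_1$ and $r_2$.*

We now assemble these results, assuming Condition (5). A *checkpoint* $(\sigma,q)$ consists of a complete play $\sigma$ and a reachable pair $q\in H_1\times H_2$. Let $U_k(\sigma,q)$ be the set of words $ut$ such that $u$ obeys $\sigma$ and $t$ labels a path from $q_k$ to $F_k$.

**Proposition 9.** *Let $(\sigma,q)$ be a checkpoint. For every checkpoint $(\sigma',r)$ with $q\rightsquigarrow r$, suppose that $K(\sigma',r)$ separates $U_1(\sigma',r)$ from $U_2(\sigma',r)$. Then $U_1(\sigma,q)$ is separated from $U_2(\sigma,q)$ by a formula of depth $O(N)$. Its leaves are constants, languages $K(\sigma',r)$, and possibly negated probes of size at most $2N-2$.*

*Proof.* If one of the two sets is empty, use a constant. Otherwise we apply Lemma 4. Input $k$ is a word $u_k$ obeying $\sigma$ together with a path from $q_k$ to $F_k$, labeled $t_k$. It carries the word $w_k=u_kt_k$. Whenever we find a probe distinguishing $w_1$ and $w_2$, we output it or its negation, according to whether $w_1$ matches it.

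Let $x$ be the probe of $\sigma$ and put $D=\overline{B(q)}$. By the last guard of $\sigma$ and Lemma 6(a), we have $u_k/x\in B(q)^*$.

*Step 1: leaving $B(q)$.* Ask whether each $w_k$ matches $xD$, which happens exactly when $t_k\notin B(q)^*$. By Lemma 5, at least one does. If only one does, we are done. Otherwise write $t_k=z_ka_ks_k$ with $z_k\in B(q)^*$ and $a_k\in D$. Then $w_k/(xD)=s_k$.

*Step 2: finding the next pair.* Apply the mirror version of Lemma 7 to the subpaths labeled $s_1,s_2$. If it returns a probe $y$ distinguishing them, then $xDy$ distinguishes $w_1$ and $w_2$. Its size is at most $(N-2)+1+(N-1)=2N-2$.

Otherwise we obtain a probe $y$ of size at most $N-2$, a pair $r$, and factorizations $s_k=z'_kt'_k$. Here $t'_k$ is the shortest suffix matching $y$, path $k$ is in state $r_k$ just before $t'_k$, and $z'_k\in B(r)^*$. Put $v_k=z_ka_kz'_k$. For every probe $x'$,
$$w_k\text{ matches }x'y\iff u_kv_k\text{ matches }x'. \tag{$*$}$$

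*Step 3: establishing a link.* Ask whether each $a_k$ is in $B(r)$. If both are, then $q\rightsquigarrow r$ by (i).

Otherwise choose $j$ with $a_j\notin B(r)$, and learn the source and target of the transition reading $a_j$. Let $D'$ be the set of letters outside $B(q)\cup B(r)$ that label a transition of $\mathcal A_j$ with this source and target. The only letter of
$$(u_kv_k)/x=(u_k/x)\,z_ka_kz'_k$$
that can belong to $D'$ is $a_k$. By $(*)$, the word $w_k$ matches $xD'y$ if and only if $a_k\in D'$. This holds for $k=j$, and we ask whether it holds for $k=3-j$. If not, $xD'y$ is a distinguishing probe of size at most $2N-3$. If so, the letter $a_{3-j}$ can be read in place of $a_j$, and $q\rightsquigarrow r$ by (ii).

*Step 4: updating the play.* Apply Lemma 8. If it returns a distinguishing probe $x'$, then by $(*)$ the probe $x'y$ distinguishes $w_1$ and $w_2$, and has size at most $2N-3$. Otherwise it returns a complete play $\sigma'$. Since $q\rightsquigarrow r$, the pair $r$ is reachable, so $(\sigma',r)$ is a checkpoint. Moreover $w_k=(u_kv_k)t'_k\in U_k(\sigma',r)$ for both $k$. We output $K(\sigma',r)$.

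Each step costs $O(N)$ questions. ∎

Since links are acyclic, Proposition 9 defines a separator $K(\sigma,q)$ for every checkpoint by induction. Use one shared gate for each checkpoint. There are at most $N^27^{2N}$ checkpoints, each contributing $2^{O(N)}$ gates and inputs. A sequence of links has length less than $N^2$. The resulting circuit therefore has size $2^{O(N)}$ and depth $O(N^3)$.

Finally, let $q\in I_1\times I_2$. Starting from the empty play, examine $q$ repeatedly with $w_1=w_2=\varepsilon$. The outcome is always (G). We thus obtain a checkpoint $(\sigma_q,q)$ whose play is obeyed by $\varepsilon$. Consequently $U_k(\sigma_q,q)$ contains every word accepted from $q_k$, and
$$\bigcup_{q_1\in I_1}\ \bigcap_{q_2\in I_2}K\bigl(\sigma_{(q_1,q_2)},(q_1,q_2)\bigr)$$
separates $L_1$ from $L_2$. This proves $(5)\Rightarrow(4)$, and Theorem 1. ∎

## 4 Optimality of the bounds

The factor 2 in $\kappa=2N-2$ arises because a position is described from both ends of the word. It cannot be avoided, since the same states can count once on each side.

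**Theorem 10.** *For all even $n_1,n_2\ge8$, there are NFAs with $n_1$ and $n_2$ states over four letters whose languages are $PT$-separable but not $PT[2N-24]$-separable, where $N=n_1+n_2$.*

*Proof.* Let $A=\{a,b,c,d\}$, $m=n_1-7$ and $\ell=n_2-6$. Then $m$ is odd and $\ell\ge2$ is even. For $e\in\{b,c\}$, define
$$\begin{aligned}
V&=\{w\in A^*:|w|_a=m\}, & M_e&=\{w\in\{e,d\}^*:|w|_d\text{ is even}\},\\
T&=\{w\in\{b,c,d\}^*:|w|_d=\ell\}, & X_e&=\{w\in\{a,e,d\}^*:|w|_a\text{ is odd}\},
\end{aligned}$$
and let
$$L_1=V\,(a\,M_b\,bdc\,M_c\,a\,V)^*,\qquad L_2=X_b\,a\,T\,(bc\,T)^*\,a\,X_c .$$
Use a single copy of the counter for $V$ and of the counter for $T$. This gives automata with $(m+1)+2+2+2=n_1$ and $2+(\ell+1)+1+2=n_2$ states.

*The languages are separable.* Let $K$ consist of the words $w$ satisfying at least one of the following:

- (α) $|w|_a=m$.
- (β) $cab$ is a piece of $w$.
- (γ) $|w|_a=2m+2$, and the factor $z$ between the $(m+1)$-th and $(m+2)$-th $a$ contains both $b$ and $c$, has no piece $cb$, and satisfies $|z|_d\notin\{\ell,2\ell\}$.

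When $|w|_a=2m+2$, a word $y\in\{b,c,d\}^*$ is a piece of $z$ exactly when $a^{m+1}ya^{m+1}$ is a piece of $w$. Hence $K$ is piecewise testable.

A word of $L_1$ satisfies (α) if the star is iterated zero times, and (β) if it is iterated at least twice. If it is iterated once, the word satisfies (γ), since $|z|_d$ is then odd. So $L_1\subseteq K$.

Now let $w\in L_2$, and call its factor in $T(bcT)^*$ *central*. The number $|w|_a$ is even, so (α) fails. No $c$ precedes the central factor, no $b$ follows it, and it contains no $a$. So (β) fails. In (γ), the factor $z$ would have to be the central one, as it contains both $b$ and $c$. Having no piece $cb$, it would lie in $T\cup TbcT$, giving $|z|_d\in\{\ell,2\ell\}$. So (γ) fails too.

*Short pieces do not suffice.* Put
$$P=(bda)^{m+1}(bd)^\ell b,\qquad S=c(dc)^\ell(adc)^{m+1}.$$
Then $PdS\in L_1$ and $PS\in L_2$.

We claim that if $x$ is a piece of $P$ with $|x|\le m+\ell$, then $xd$ is also a piece of $P$. Write $x=x'x''$, where $x'$ is the longest prefix of $x$ that is a piece of $(bda)^{m+1}$. Then $x''\in\{b,d\}^*$. If $x''\neq\varepsilon$, then $|x'|\ge m+1$, so $|x''|\le\ell-1$. In either case $x''d$ has length at most $\ell$, and is therefore a piece of $(bd)^\ell$. This proves the claim. The mirror statement holds for $S$, which is the reversal of $P$ with $b$ renamed to $c$.

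A piece of $PdS$ that is not a piece of $PS$ has the form $xdy$, where $x$ is a piece of $P$ but $xd$ is not, and $y$ is a piece of $S$ but $dy$ is not. By the claim, its size is at least $2(m+\ell+1)+1=2N-23$. Every piece of $PS$ is a piece of $PdS$, so $PdS\sim_{2N-24}PS$. ∎

The matching lower bound on size follows from the exponential towers of [5, 6]. We include a simple version of their construction in Appendix B.

**Proposition 11.** *For every $N\ge4$, there are $PT$-separable NFAs with $N$ states in total and a tower of $2^{N-2}$ words between their languages. Every separating circuit for them uses at least $2^{N-2}-1$ distinct probes, regardless of the size of the probes.*

## 5 Conclusion

For separable NFAs with $N$ states in total, the worst-case index of a piecewise testable separator is $2N-O(1)$. The worst-case circuit size and tower height are both $2^{\Theta(N)}$. None of the upper bounds depends on the alphabet.

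Some finer questions remain. We have not determined the additive constant in the index, or whether sentences without shared subformulas can have size $2^{O(N)}|A|$. For towers, Holub, Masopust and Thomazo [6] propose the two explicit bounds $(n^{N+1}-1)/(n-1)$ and $2^N$. Corollary 3 gives the first whenever $n\ge2^\gamma$. It gives the second only up to the constant in the exponent.

It would also be interesting to adapt plays to unambiguous languages, the other class treated in [10], which we have not considered here.

## Appendix

### A: Proofs of Section 3

#### Proof of Lemma 8

Put $w_k=u_kv_k$. When $w_k$ matches a nonempty probe, we say that the probe *lands* on the last position of the shortest matching prefix.

We shorten $\sigma$ to a play $\tau$ obeyed by both $w_k$, and then extend $\tau$, keeping it obeyed by both. Below, $x,H_k,E_k,E$ and the word "listed" refer to $\tau$. Whenever a distinguishing probe is found, we output it and halt. Until then, we are in one of three situations.

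- **Ready.** The pair $q$ is listed, and $v_1,v_2\in G(\tau)^*$. For some known $j$, the probe $x\overline{E_j}$ lands in $v_k$ for both $k$.
- **Early.** The pair $q$ is listed, and $v_1,v_2\in G(\tau)^*$. The probe $x$ lands in $z_k$ for both $k$.
- **Late.** The pair $r$ is listed, and $w_k/x\in B(r)^*$ for at least one $k$.

*Initialization.* By Lemma 6(a), the last guard of $\sigma$ has alphabet $B(q)$. The letter $a_k$ violates it, so $w_k$ does not obey $\sigma$. Let $\tau$ be the longest prefix of $\sigma$ obeyed by both words. It is found with $O(N)$ questions.

Both words match the probe of $\sigma$, and hence all its prefixes. So the move following $\tau$ in $\sigma$ records the guard $(x,E)$, and $w_k/x\notin E^*$ for some $k$. On the other hand, both $u_k$ obey $\sigma$, so both match $x$ and satisfy $u_k/x\in E^*$.

The pair $q$ is listed, because moves never add states to the lists. Also $v_k\in G(\tau)^*$, because $v_k$ is a suffix of $w_k/x$. Ask whether each word matches $x\overline{E_1}$ and $x\overline{E_2}$. At least one answer is positive. Either one of these probes distinguishes the words, or both words match some $x\overline{E_j}$. In the latter case, this probe lands in $v_k$ for both $k$, since $u_k/x\in E_j^*$. We are then in situation Ready.

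*Situation Ready.* Ask, for each $k$, whether $x\overline{E_j}$ lands in $z_k$.

Suppose that both answers are positive. Then $B(q)\not\subseteq E_j$, so $q\notin H_1\times H_2$ by Lemma 6(a). Choose $i$ with $q_i\notin H_i$. As $q$ is listed, $\mathsf{jump}(j,i)$ is legal and leaves $q$ listed. Playing it leads to situation Early.

Otherwise, for some $k$, the probe lands on $a_k$ or in $z'_k$. Hence $w_k/(x\overline{E_j})\in B(r)^*$ for this $k$. Apply Lemma 6(b) to the two paths labeled $v_1,v_2$. It shows that $r$ is listed. It also shows that $r_j\notin H_j$, because $v_j\notin E_j^*$. So $\mathsf{jump}(j,j)$ is legal and leaves $r$ listed. Playing it leads to situation Late.

In both cases the words match the new probe and no guard is added, so they still obey the play.

*Situation Early.* Examine $q$. After the drops we have $q\in H_1\times H_2$, so $B(q)\subseteq E$.

In outcome (J), the probe $x\overline{E_j}$ lands later than $x$, hence in $v_k$ for both $k$. We are in situation Ready.

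In outcome (G), we have $w_k/x\in E^*$ and $z_k\in B(q)^*\subseteq E^*$. Since $x$ lands in $z_k$, these two factors cover $v_k$, and so $v_k\in E^*$. In particular $a_k\in E\setminus B(q)$. By Lemma 6(a) the configuration is unstable, so the move played is a split. As $v_1,v_2\in E^*$, we remain in situation Early.

*Situation Late.* Examine $r$. After the drops we have $B(r)\subseteq E$. One of the words therefore matches neither $x\overline{E_1}$ nor $x\overline{E_2}$, and outcome (J) is impossible. In outcome (G), a split leaves us in situation Late. A stop yields a complete play obeyed by both words with $r\in H_1\times H_2$, which we output.

Each step halts, adds a move to $\tau$, or passes from Early to Ready, where a move is added next. Since plays have at most $2N-3$ moves, the interrogation terminates with cost $O(N)$. Every distinguishing probe it outputs has the form $x\overline{E_j}$, of size at most $N-1$. ∎

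#### Proof of Corollary 2

The sets $B(q)$ are computable in polynomial time, by the iterated restriction to strongly connected components described in [10]. Links and reachable pairs are then found by graph searches, and the checkpoints can be enumerated in exponential time.

To construct the formula of Proposition 9, Lemma 4 only requires us to know which sequences of answers occur. This amounts to $2^{O(N)}$ tests of the following form: is there a word $u_k$ obeying $\sigma$, with a path from $q_k$ to $F_k$, that gives prescribed answers to $O(N)$ questions?

These questions involve $O(N)$ marked positions. They are the boundaries of $u_k,z_k,a_k,z'_k$, and the ends of shortest prefixes or suffixes matching probes of size $O(N)$. Each question asks about the states, letters or order of such positions, or whether a factor between them matches a probe or obeys a play. A nondeterministic machine can guess the word, the path and the marks letter by letter, and check all the conditions in polynomial space. By Savitch's theorem each test is in PSPACE, so the whole construction takes exponential time.

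Unfolding a circuit of depth $O(N^3)$ gives a formula with $2^{O(N^3)}$ leaves. Each probe is expressed by an existential sentence with $O(N|A|)$ symbols. ∎

### B: Proofs of Section 4

#### Proof of Proposition 11

Let $n=N-3$, $A=\{a_0,\dots,a_n\}$ and $A_i=\{a_0,\dots,a_{i-1}\}$. Define $L_2=A^*a_0$, and let $L_1$ be the union of the languages
$$A_{i_1}^*a_{i_1}\cdots A_{i_s}^*a_{i_s},\qquad s\ge0,\quad n\ge i_1>\cdots>i_s\ge1 .$$
Two states suffice for $L_2$. For $L_1$, take states $0,\dots,n$, all initial, with $0$ final. Each state $i\ge1$ has loops labeled by $A_i$, and an $a_i$-transition to every smaller state.

Let $K$ be the set of words $w$ such that, for some $x=a_{i_1}\cdots a_{i_s}$ with indices as above, $x$ is a piece of $w$ but $xa_0$ is not. This language is piecewise testable. It contains $L_1$, because for a word of the displayed product, the shortest prefix containing $x$ as a piece is the whole word. It avoids $L_2$, because $x$ contains no $a_0$, so the last letter of a word of $L_2$ extends any occurrence of $x$.

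Put $Z_0=a_0$ and $Z_i=Z_{i-1}a_iZ_{i-1}$. The prefixes of $Z_n$ of odd length end with $a_0$, so they belong to $L_2$. An even-length prefix of $Z_i$, for $i\ge1$, is either such a prefix of $Z_{i-1}$, or $Z_{i-1}a_i$ followed by one. By induction, it is accepted from a state at most $i$. Thus the $2^{n+1}=2^{N-2}$ prefixes of $Z_n$ form a tower. The argument of Corollary 3 gives the bound on the number of probes. ∎
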